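\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\FF}{\mathbb F}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Betti Numbers of Flat Manifolds]{Gromov's Betti Number Bound for Flat Manifolds with Abelian Holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Gromov's conjectured bound $2^n$ on the total Betti number for flat and almost flat $n$-manifolds with Abelian holonomy, in every dimension and over every field. In characteristic $p$, it is enough that the holonomy group has an Abelian Sylow $p$-subgroup. For $p=2$, this subgroup may also be Abelian-by-cyclic or quaternion-free.
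\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By a classical theorem of Gromov \cite{Gromov-Betti}, the total Betti number of a closed connected $n$-manifold $M$ of non-negative sectional curvature is bounded in terms of $n$ alone, for any coefficient field $\FF$. Abresch \cite{Abresch} later obtained a bound of the form $\exp(O(n^3))$. Gromov conjectured that the torus is extremal, i.e., that
\begin{equation}\label{gromov}
\sum_{i=0}^n b_i(M;\FF)\leq 2^n .
\end{equation}
The closest competitors of the torus are the other flat manifolds. Their fundamental groups fit into exact sequences
\[
1\to \Delta\to \pi_1(M)\to G\to 1,
\]
where $\Delta\simeq\ZZ^n$ and $G$ is the finite holonomy group. According to Gromov \cite{Gromov-flat} and Ruh \cite{Ruh}, there is such a sequence for almost flat manifolds as well, with $\Delta$ finitely generated, torsion-free and nilpotent. In both cases $\Delta$ is \emph{poly-$\ZZ$}, meaning that it has a finite subnormal series with infinite cyclic factors.

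If $|G|$ is invertible in $\FF$, then $H^*(M;\FF)$ embeds into $H^*(\Delta;\FF)$, and \eqref{gromov} follows at once. The question is therefore about the primes dividing $|G|$. At these primes, a free quotient can have much more cohomology than its covering space, as lens spaces show. Charlap and Vasquez \cite{CV} computed the cohomology of flat manifolds with holonomy of prime order, and Adem, Dekimpe, Petrosyan and Putrycz \cite{ADPP} gave bounds in degree one. We have not found \eqref{gromov} in the literature for flat manifolds with general Abelian holonomy. The first main theorem settles this case, together with several others.

\begin{theorem}\label{main1}
Let $M$ be a closed aspherical $n$-manifold whose fundamental group has a poly-$\ZZ$ normal subgroup with finite quotient $G$. Let $\FF$ be a field of characteristic $p>0$ and $P$ a Sylow $p$-subgroup of $G$. Assume one of the following:
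\begin{itemize}
\item[(a)] $P$ is Abelian;
\item[(b)] $p=2$, and $P$ has an Abelian normal subgroup with cyclic quotient;
\item[(c)] $p=2$, and the quaternion group $Q_8$ is not a subquotient of $P$.
\end{itemize}
Then $\sum_i b_i(M;\FF)\leq 2^n$. In case {\rm (c)}, we even have $b_i(M;\FF)\leq\binom ni$ for all $i$.
\end{theorem}

\begin{cor}\label{cor-intro}
The inequality \eqref{gromov} holds over every field for each closed flat or almost flat manifold whose holonomy group
\begin{enumerate}
\item is Abelian or, more generally, has Abelian Sylow subgroups, or
\item is a subquotient of $\GL(2,\FF_q)$ for some prime power $q$, or
\item has order divisible neither by $32$ nor by the cube of an odd prime.
\end{enumerate}
\end{cor}

The bound is attained by the torus and, in characteristic two, by all real Bott manifolds \cite{KM}. We do not prove \eqref{gromov} for arbitrary holonomy. The smallest $p$-groups not covered by Theorem \ref{main1} have order $32$ for $p=2$ and order $p^3$ for odd $p$. In general, we obtain the following weaker estimate.

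\begin{theorem}\label{main2}
Every closed connected flat or almost flat $n$-manifold $M$ satisfies
\[
\sum_{i=0}^n b_i(M;\FF)\leq 2\cdot(10/3)^n
\]
over every field $\FF$.
\end{theorem}

The proof of Theorem \ref{main1} combines two inequalities. The first comes from Morse theory on an irreducible flat orbifold and lowers the dimension. The second comes from a relation between cohomology classes of degree one and lowers the order of the holonomy group. Irreducible representations of Abelian $p$-groups have unbounded dimension, but the second inequality disposes of all except the smallest ones. For those, we write down Morse functions explicitly.

Several ingredients have a history. Flat manifolds were fibred along invariant subspaces of the holonomy representation by Vasquez \cite{Vasquez}, following earlier work of Calabi. The decomposition into two disc bundles that underlies Corollary \ref{cor-line} was studied for flat manifolds by DeVito \cite{DeVito}. Induction over subgroups of index $p$ by means of vanishing products of degree one classes, or of their Bocksteins, goes back to Serre \cite{Serre65}. Davis and Fang \cite{DF} used hypotheses on a Sylow subgroup of the holonomy group in their work on the bordism of almost flat manifolds.

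The paper is organized as follows. Section \ref{sec-prelim} introduces a class of groups that is suitable for the induction. Sections \ref{sec-morse} and \ref{sec-cover} establish the two inequalities. In Section \ref{sec-groups}, we list the irreducible groups that can occur and treat the two for which neither inequality is enough by itself. The last two sections contain the proofs of the main theorems.

\bigskip

\textbf{Notation.} We fix a prime $p$. Cohomology has coefficients in $\FF_p$ unless others are indicated, and we put
\[
b_i(\Gamma):=\dim H^i(\Gamma),\qquad b(\Gamma):=\sum_i b_i(\Gamma).
\]
We write $\ZZ_d$ for the cyclic group of order $d$ and $D_8$ for the dihedral group of order $8$. The centre, the commutator subgroup and the Frattini subgroup of a finite group $Q$ are denoted by $Z(Q)$, $Q'$ and $\Phi(Q)$. For a rational vector space $V$, we set $V_\RR:=V\otimes\RR$ and $\Aff(V):=V\rtimes\GL(V)$.

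\section{Polycyclic Pairs and their Flat Quotients}\label{sec-prelim}

In this section, we set up the group-theoretic framework. For the standard facts of group cohomology, we refer to \cite{Brown}.

\begin{defin}
A \emph{$p$-pair} $(\Gamma,\Delta)$ consists of a torsion-free group $\Gamma$ and a poly-$\ZZ$ normal subgroup $\Delta$ such that $G:=\Gamma/\Delta$ is a finite $p$-group. We call $G$ the \emph{holonomy} of the pair, and the Hirsch length of $\Gamma$ its \emph{dimension}.
\end{defin}

\begin{rem}\label{rem-basic}
Let $(\Gamma,\Delta)$ be a $p$-pair of dimension $n$ with holonomy $G$.
\begin{enumerate}
\item The group $\Gamma$ is a Poincar\'e duality group of dimension $n$ \cite[VIII.10]{Brown}. In particular, $b(\Gamma)$ is finite. If $n=0$, then $\Gamma$ is trivial.
\item Subgroups of poly-$\ZZ$ groups are poly-$\ZZ$. Hence every subgroup $\Gamma_1\leq\Gamma$ gives a $p$-pair $(\Gamma_1,\Gamma_1\cap\Delta)$, whose holonomy is a subgroup of $G$. We always regard subgroups as $p$-pairs in this way.
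\item Restriction to a subgroup of finite index prime to $p$ is injective on cohomology, by the transfer. Passing to such a subgroup therefore does not decrease any $b_i$.
\end{enumerate}
\end{rem}

\begin{defin}
A \emph{flat quotient} of $(\Gamma,\Delta)$ is a homomorphism $\rho\colon\Gamma\to\Aff(V)$, where $V$ is a non-zero finite-dimensional rational vector space, such that $\rho(\Delta)$ consists of translations and spans $V$. The group $Q\leq\GL(V)$ of linear parts is its \emph{point group}. We call $\rho$ \emph{irreducible} if $Q$ acts irreducibly on $V$.
\end{defin}

\begin{rem}\label{rem-quotient}
Let $\rho$ be a flat quotient with $\dim V=m$.
\begin{enumerate}
\item The point group is a quotient of $G$, hence a finite $p$-group.
\item The group $\rho(\Delta)$ is finitely generated, so it is a lattice in $V_\RR$. It has finite index in $W:=\rho(\Gamma)$. Thus $W$ is a crystallographic group with respect to any $Q$-invariant inner product.
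\item The stabilizer $\Gamma_c$ of a point $c\in V_\RR$ contains $\ker(\rho)$ with finite index. It is therefore a $p$-pair of dimension $n-m$.
\end{enumerate}
\end{rem}

\begin{lemma}\label{lem-exist}
Every $p$-pair of positive dimension has an irreducible flat quotient.
\end{lemma}

\begin{proof}
Since $\Delta$ is poly-$\ZZ$ and non-trivial, the $\QQ G$-module $H_1(\Delta;\QQ)$ is non-zero. Let $V$ be an irreducible quotient of it. We push the extension $1\to\Delta\to\Gamma\to G\to1$ out along the $\Gamma$-equivariant homomorphism $\Delta\to V$. The resulting extension of $G$ by $V$ splits, because $H^2(G;V)=0$. This gives a homomorphism $\Gamma\to V\rtimes G\to\Aff(V)$ that extends $\Delta\to V$.
\end{proof}

\section{Invariant Morse Functions and their Cohomological Consequences}\label{sec-morse}

Throughout this section, $\rho\colon\Gamma\to\Aff(V)$ is a flat quotient of a $p$-pair of dimension $n$, with image $W$ and point group $Q$. We bound the cohomology of $\Gamma$ by that of certain point stabilizers.

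\begin{prop}\label{prop-morse}
Let $f\colon V_\RR\to\RR$ be a smooth $W$-invariant function whose critical points are non-degenerate. Let $c_1,\ldots,c_r$ represent the $W$-orbits of critical points, and let $\lambda_j$ be the index of $c_j$. Then, for all $i$,
\[
b_i(\Gamma)\leq\sum_{j=1}^r b_{i-\lambda_j}(\Gamma_{c_j}).
\]
\end{prop}

\begin{proof}
Let $\Lambda$ be the group of all translations in $W$. The function $f$ descends to a Morse function on the compact torus $V_\RR/\Lambda$, which is invariant under the finite group $W/\Lambda\simeq Q$. Choose regular values separating the finitely many critical values, and let
\[
\emptyset=X_0\subset X_1\subset\dots\subset X_s=V_\RR
\]
be the corresponding sublevel sets.

We apply equivariant Morse theory \cite[\S4]{Wasserman} on the torus and lift the result to $V_\RR$. Up to $W$-equivariant homotopy, $X_k$ arises from $X_{k-1}$ by attaching one disc $D(N_c)$ along its boundary $S(N_c)$ for each critical point $c\in X_k\setminus X_{k-1}$. Here, $N_c$ is the sum of the negative eigenspaces of the Hessian at $c$. In Borel equivariant cohomology, excision gives
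\[
H^i_\Gamma(X_k,X_{k-1})\simeq\bigoplus_{c_j\in X_k\setminus X_{k-1}}H^i_{\Gamma_{c_j}}\big(D(N_{c_j}),S(N_{c_j})\big).
\]
The group $\Gamma_{c_j}$ acts on $N_{c_j}$ through a finite $p$-group, so the associated vector bundle over $B\Gamma_{c_j}$ is $\FF_p$-orientable. By the Thom isomorphism, the $j$-th summand is $H^{i-\lambda_j}(\Gamma_{c_j})$. Finally, $H^*_\Gamma(V_\RR)=H^*(\Gamma)$, because $V_\RR$ is contractible. The claim now follows from the long exact sequences of the pairs $(X_k,X_{k-1})$.
\end{proof}

\subsection{Lines and Planes}

\begin{cor}\label{cor-line}
If $\dim V=1$, then $\Gamma$ has subgroups $\Gamma_0$ and $\Gamma_1$ of dimension $n-1$ such that $b_i(\Gamma)\leq b_i(\Gamma_0)+b_{i-1}(\Gamma_1)$ for all $i$.
\end{cor}

\begin{proof}
In a suitable coordinate, $W$ consists either of the maps $t\mapsto t+k$ or of the maps $t\mapsto\pm t+k$, where $k\in\ZZ$. In both cases, $\cos(2\pi t)$ is invariant and has two orbits of critical points, of indices $0$ and $1$.
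\end{proof}

\begin{cor}\label{cor-square}
If $\dim V=2$ and $Q\simeq\ZZ_4$, then there are points $c_0,c_1,c_2\in V_\RR$ with
\[
b(\Gamma)\leq b(\Gamma_{c_0})+b(\Gamma_{c_1})+b(\Gamma_{c_2}),
\]
such that each of $c_0$ and $c_2$ is fixed by a rotation of order $4$ in $W$.
\end{cor}

\begin{proof}
The translation lattice of $W$ is a free module of rank one over the Gaussian integers. We place the origin at the centre of a rotation of order $4$. In suitable coordinates, $W$ is then generated by $\ZZ^2$ and $(t_1,t_2)\mapsto(-t_2,t_1)$. The Morse function $\cos(2\pi t_1)+\cos(2\pi t_2)$ is invariant. Its critical orbits are represented by $c_0=(\frac12,\frac12)$, $c_1=(\frac12,0)$ and $c_2=(0,0)$.
\end{proof}

\subsection{The Case $\ZZ_p$ for Odd $p$}

Let $p$ be odd. The group $\ZZ_p$ acts by cyclic permutation of the coordinates on the $(p-1)$-dimensional torus
\[
T:=\{(t_1,\ldots,t_p)\in(\RR/\ZZ)^p\mid t_1+\dots+t_p=0\}.
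\]

\begin{lemma}\label{lem-count}
The invariant function $f:=\sum_{j=1}^p\cos(2\pi t_j)$ is a Morse function on $T$. The number of $\ZZ_p$-orbits of its critical points is
\[
\binom{p-1}{(p-1)/2}+p-1\ \leq\ 2^{p-1}.
\]
\end{lemma}

\begin{proof}
A point of $T$ is critical if and only if the numbers $\sin(2\pi t_j)$ are all equal. Their common value cannot be $\pm1$. Otherwise, all coordinates would be $\frac14$, or all would be $-\frac14$, which is impossible since $p/4\notin\ZZ$.

The coordinates of a critical point therefore lie in a two-element set $\{\theta,\frac12-\theta\}$ with $\cos(2\pi\theta)\neq0$. As $p$ is odd, we can single out $\theta$ as the value that occurs more often. Let $a>p/2$ be the number of its occurrences.

Up to the factor $-4\pi^2$, the Hessian is the restriction of the non-degenerate form $\sum_j\cos(2\pi t_j)v_j^2$ to the hyperplane $\sum_jv_j=0$. This restriction is non-degenerate, because
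\[
\sum_{j=1}^p\frac1{\cos(2\pi t_j)}=\frac{2a-p}{\cos(2\pi\theta)}\neq0 .
\]

For given $a$, there are $\binom pa$ choices for the positions of $\theta$. The equation of $T$ becomes $(2a-p)\theta+(p-a)/2=0$ in $\RR/\ZZ$. It has $2a-p$ solutions, and each of them gives a critical point. The total number of critical points is thus
\[
\sum_{a>p/2}(2a-p)\binom pa=p\sum_{a>p/2}\left(\binom{p-1}{a-1}-\binom{p-1}{a}\right)=p\binom{p-1}{(p-1)/2}.
\]
The $p$ points with $a=p$ are fixed by $\ZZ_p$, and all other orbits are free. This gives the stated number of orbits. The inequality holds because $2^{p-1}$ is the sum of the middle binomial coefficient and $p-1$ further positive integers.
\end{proof}

\begin{cor}\label{cor-odd}
Suppose that $p$ is odd and that $\rho$ is irreducible with $Q\simeq\ZZ_p$. Then there are $r\leq 2^{p-1}$ subgroups $\Gamma_1,\ldots,\Gamma_r$ of dimension $n-(p-1)$ with $b(\Gamma)\leq\sum_jb(\Gamma_j)$.
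\end{cor}

\begin{proof}
We may identify $V$ with $\QQ(\zeta)$, where $\zeta$ is a primitive $p$-th root of unity and a generator of $Q$ acts as multiplication by $\zeta$. An affine map with this linear part has a fixed point. After a change of origin, we thus have $W=\mathfrak a\rtimes Q$ for a fractional ideal $\mathfrak a$.

Choose $v\in\mathfrak a\setminus(1-\zeta)\mathfrak a$. Since $(1-\zeta)$ is the only prime ideal above $p$, the subgroup $\widetilde W:=\ZZ[\zeta]v\rtimes Q$ has finite index prime to $p$ in $W$. Its preimage $\widetilde\Gamma$ satisfies $b(\Gamma)\leq b(\widetilde\Gamma)$ by Remark \ref{rem-basic} (3).

As a $Q$-module, $\ZZ[\zeta]v$ is isomorphic to $\{k\in\ZZ^p\mid\sum_jk_j=0\}$ with the cyclic shift. Hence $V_\RR/\ZZ[\zeta]v$ is equivariantly isomorphic to $T$. It remains to apply Proposition \ref{prop-morse} to $\widetilde\Gamma$ and the function of Lemma \ref{lem-count}.
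\end{proof}

\section{Coverings of Prime Degree}\label{sec-cover}

In this section, we compare a $p$-pair $(\Gamma,\Delta)$ with its normal subgroups of index $p$. The kernel of a non-zero class $x\in H^1(\Gamma)=\Hom(\Gamma,\FF_p)$ is denoted by $\Gamma(x)$.

\begin{prop}\label{prop-odd}
If a non-zero class $x\in H^1(\Gamma)$ lifts to a homomorphism $\Gamma\to\ZZ_{p^2}$, then $b(\Gamma)\leq b(\Gamma(x))$.
\end{prop}

\begin{proof}
Let $\Gamma$ act on the circle by rotations through $x$, and put $Y:=E\Gamma\times_\Gamma S^1$. The mod $p$ Euler class of the oriented circle bundle $Y\to B\Gamma$ is the Bockstein of $x$, which vanishes by assumption. The Gysin sequence yields $\dim H^*(Y)=2b(\Gamma)$. On the other hand, $Y$ fibres over the circle $S^1/\ZZ_p$ with fibre $B\Gamma(x)$. The Wang sequence yields $\dim H^*(Y)\leq2b(\Gamma(x))$.
\end{proof}

\begin{prop}\label{prop-two}
Let $p=2$, and let $x,y,x_1,\ldots,x_s\in H^1(\Gamma)$ be non-zero classes.
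\begin{enumerate}
\item If $xy=0$, then $2b_i(\Gamma)\leq b_i(\Gamma(x))+b_i(\Gamma(y))$ for all $i$.
\item If $x_1\cdots x_s=0$, then $2b(\Gamma)\leq\sum_{j=1}^sb(\Gamma(x_j))$.
\end{enumerate}
\end{prop}

\begin{proof}
We put
\[
k_i(x):=\dim\ker\big(x\colon H^i(\Gamma)\to H^{i+1}(\Gamma)\big),\qquad e_i(x):=\dim H^i(\Gamma)/xH^{i-1}(\Gamma).
\]
The Gysin sequence of the double covering,
\[
H^{i-1}(\Gamma)\xrightarrow{\ x\ }H^i(\Gamma)\longrightarrow H^i(\Gamma(x))\longrightarrow H^i(\Gamma)\xrightarrow{\ x\ }H^{i+1}(\Gamma),
\]
shows that $b_i(\Gamma(x))=k_i(x)+e_i(x)$.

(1) Multiplication by $x$ on $H^i(\Gamma)$ vanishes on $yH^{i-1}(\Gamma)$, so its rank is at most $e_i(y)$. Hence $b_i(\Gamma)\leq k_i(x)+e_i(y)$. By symmetry, $b_i(\Gamma)\leq k_i(y)+e_i(x)$. The claim is the sum of these two inequalities.

(2) Multiplication by $x_j$ is an endomorphism of the finite-dimensional space $H^*(\Gamma)$. Its kernel and its cokernel thus have the same dimension, namely $b(\Gamma(x_j))/2$. The composition of these $s$ endomorphisms is zero, so $b(\Gamma)$ is at most the sum of the dimensions of their kernels.
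\end{proof}

\begin{defin}
Let $Q$ be a finite $p$-group. For odd $p$, we call $Q$ \emph{reducing} if it surjects onto $\ZZ_{p^2}$. For $p=2$, we call $Q$ \emph{reducing} if there are non-zero, possibly equal, classes $x,y\in H^1(Q)$ with $xy=0$.
\end{defin}

\begin{rem}\label{rem-form}
Let $1\to\ZZ_2\to R\to E\to1$ be a central extension of an elementary Abelian $2$-group $E$. We identify $H^2(E;\FF_2)$ with the space of quadratic forms on $E$. The extension class is then the form $q$ that sends an element of $E$ to the square of one of its lifts. It pulls back to zero in $H^2(R;\FF_2)$.

For $R=\ZZ_4$ we get $q=x^2$, and for $R=D_8$ we get $q=xy$ in suitable coordinates. Consequently, every $2$-group that surjects onto $\ZZ_4$ or $D_8$ is reducing.
\end{rem}

\begin{cor}\label{cor-reduce}
Suppose that the holonomy $G$ has a reducing quotient. Then there are subgroups $\Gamma_0$ and $\Gamma_1$ of index $p$, both containing $\Delta$, such that $2b(\Gamma)\leq b(\Gamma_0)+b(\Gamma_1)$. For $p=2$, this inequality holds in each degree separately.
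\end{cor}

\begin{proof}
Non-zero classes of degree one on a quotient of $G$ pull back to non-zero classes on $\Gamma$ that vanish on $\Delta$. For odd $p$, we apply Proposition \ref{prop-odd} and take $\Gamma_0=\Gamma_1$. For $p=2$, we apply Proposition \ref{prop-two} (1).
\end{proof}

\section{The Irreducible Point Groups}\label{sec-groups}

We now determine which point groups remain under the hypotheses of Theorem \ref{main1}. Note that each of the conditions (a), (b) and (c) passes to subgroups and to quotients.

\begin{defin}
A finite $2$-group $Q$ is \emph{exceptional} if $Q\simeq Q_8$, or if $Z(Q)\simeq\ZZ_4$, $Q/Z(Q)\simeq\ZZ_2^2$ and $|\Phi(Q)|=2$.
\end{defin}

The second alternative describes the central product of $\ZZ_4$ and $D_8$.

\begin{prop}\label{prop-list}
Let $Q$ be a finite $p$-group that has a faithful irreducible rational representation and is not reducing.
\begin{enumerate}
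\item If $Q$ satisfies condition {\rm (a)} or {\rm (c)}, then $|Q|\leq p$.
\item If $Q$ satisfies condition {\rm (b)}, then $|Q|\leq2$ or $Q$ is exceptional.
\end{enumerate}
\end{prop}

\begin{proof}
By Schur's lemma, the centre $Z:=Z(Q)$ embeds into the multiplicative group of a field, so it is cyclic. Since $Q$ does not surject onto $\ZZ_{p^2}$, the group $Q/Q'$ is elementary Abelian, i.e., $\Phi(Q)=Q'$. If $Q$ is Abelian, these two facts give $|Q|\leq p$. This settles case (a). From now on, we assume that $p=2$ and that $Q$ is non-Abelian.

Suppose that (c) holds. Choose a normal subgroup $N$ of $Q$ that has index two in $\Phi(Q)$. Then $Q/N$ is a non-Abelian central extension of $E:=Q/\Phi(Q)$ by $\ZZ_2$. Let $q$ be its quadratic form. There is no plane in $E$ on whose three non-zero vectors $q$ takes the value $1$, because its preimage in $Q/N$ would be $Q_8$.

The polar form of $q$ is the commutator pairing, which is non-zero. Choose a plane $H\subset E$ on which it is non-degenerate, so that $E=H\oplus H^\perp$. By the previous paragraph, $H$ has a basis $u,v$ with $q(u)=q(v)=0$ and $q(u+v)=1$. If some $w\in H^\perp$ had $q(w)=1$, then $q$ would take the value $1$ on $u+w$, $v+w$ and $u+v$, which we have excluded. Hence $q$ vanishes on $H^\perp$ and is a product of two non-zero linear forms. By Remark \ref{rem-form}, $Q$ is reducing, a contradiction.

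Suppose that (b) holds. As $Q$ has no quotient $\ZZ_4$, it has an Abelian subgroup $A$ of index two. Fix $s\in Q\setminus A$. Since $Q$ is non-Abelian, $Z$ is the centralizer of $s$ in $A$. It contains $s^2$ and all products $a\cdot sas^{-1}$ with $a\in A$. Therefore
\[
Q/Z\simeq (A/Z)\rtimes\ZZ_2,
\]
where $\ZZ_2$ acts by inversion. If $A/Z$ surjected onto $\ZZ_4$, then $Q$ would surject onto $D_8$. Thus $Q/Z$ is elementary Abelian, and in particular $Q'\leq Z$.

The map $a\mapsto sas^{-1}a^{-1}$ induces an isomorphism $A/Z\simeq Q'$. So the non-trivial group $Q'$ is both elementary Abelian and cyclic. It follows that $|\Phi(Q)|=|Q'|=2$ and $Q/Z\simeq\ZZ_2^2$. The group $Z/Q'$ is elementary Abelian and cyclic as well, so $|Z|\leq4$. If $|Z|=4$, then $Q$ is exceptional. If $|Z|=2$, then $Q$ is non-Abelian of order $8$ and different from $D_8$, hence $Q\simeq Q_8$.
\end{proof}

For an exceptional group, the passage to subgroups of index two costs a factor $3/2$. We make up for it by showing that these subgroups satisfy the bound with a factor $5/8$ to spare.

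\begin{prop}\label{prop-exc}
Let $(\Gamma,\Delta)$ be a $2$-pair of dimension $n$ that has an irreducible flat quotient with exceptional point group. Suppose that $b(\Gamma_1)\leq2^d$ for every subgroup $\Gamma_1$ of dimension $d<n$. Then $b(\Gamma)\leq\frac{15}{16}\cdot2^n$.
\end{prop}

\begin{proof}
Let $\rho\colon\Gamma\to\Aff(V)$ be the flat quotient, $Q$ its point group and $Z:=Z(Q)$. The generator of $\Phi(Q)$ is a central involution, so it acts as $-1$ on $V$ by irreducibility. Hence $Q$ has exponent $4$, and every element of order $4$ has square $-1$. Moreover, $\dim V>2$, because every finite $2$-subgroup of $\GL(2,\QQ)$ embeds into $D_8$.

\smallskip
\emph{Step 1: three subgroups of index two.} Let $x,y$ be a basis of $\Hom(Q/Z,\FF_2)$, and let $q$ be the quadratic form of the extension $Q\to Q/\Phi(Q)$. Its polar form has radical $Z/\Phi(Q)$, so it agrees with the polar form of $xy$. Thus $q=xy+\ell^2$ for a linear form $\ell$. Since $q$ vanishes in $H^2(Q)$, we obtain
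\[
0=\Sq^1(q)=xy(x+y)\qquad\text{in }H^3(Q).
\]
We pull this relation back to $\Gamma$. Proposition \ref{prop-two} (2) gives
\begin{equation}\label{three}
2b(\Gamma)\leq b(\Gamma(x))+b(\Gamma(y))+b(\Gamma(x+y)).
\end{equation}

\emph{Step 2: each term on the right is at most $10\cdot2^{n-4}$.} Let $\Pi$ be one of the three subgroups, and let $A\leq Q$ be its group of linear parts. Since $A/Z$ has order two, $A$ is Abelian. It contains an element of order $4$: either $A$ is a maximal subgroup of $Q_8$, or it contains $Z\simeq\ZZ_4$.

This element has square $-1$ on $V$. So every complex character of $A$ that occurs in $V$ has as its image the group of fourth roots of unity. Consequently, the $\QQ A$-module $V$ is a direct sum of planes, on each of which $A$ acts through $\ZZ_4$. As $\dim V>2$, there are at least two summands $V_1$ and $V_2$. The projections onto them give flat quotients $\rho_k\colon\Pi\to\Aff(V_k)$ for $k=1,2$.

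We apply Corollary \ref{cor-square} to $\rho_1$ and find points $c_0,c_1,c_2\in(V_1)_\RR$ with
\[
b(\Pi)\leq b(\Pi_{c_0})+b(\Pi_{c_1})+b(\Pi_{c_2}).
\]
These stabilizers have dimension $n-2$. In particular, $b(\Pi_{c_1})\leq4\cdot2^{n-4}$.

Now let $c\in\{c_0,c_2\}$. The lattice $\rho(\Delta)$ meets the rational subspace $V_2$ in a lattice of $V_2$, and the corresponding elements of $\Delta$ fix $c$. Hence $\rho_2$ restricts to a flat quotient of $\Pi_c$. Furthermore, some element of $\Pi_c$ acts on $(V_1)_\RR$ as a rotation of order $4$. Its linear part in $Q$ has order $4$, so it has square $-1$ on $V_2$ as well. The point group of $\rho_2|_{\Pi_c}$ is therefore $\ZZ_4$.

A second application of Corollary \ref{cor-square} bounds $b(\Pi_c)$ by the total Betti numbers of three subgroups of dimension $n-4$. Thus $b(\Pi_c)\leq3\cdot2^{n-4}$, and
\[
b(\Pi)\leq(3+4+3)\cdot2^{n-4}.
\]
Inserting this into \eqref{three} yields $b(\Gamma)\leq15\cdot2^{n-4}$.
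\end{proof}

\section{Proof of the First Main Theorem}

It remains to assemble the inequalities of the previous sections.

\begin{proof}[Proof of Theorem \ref{main1}]
Betti numbers depend only on the characteristic of the field, so we may take $\FF=\FF_p$. Since $M$ is aspherical, its cohomology is that of $\pi_1(M)$. The preimage of $P$ in $\pi_1(M)$ has index prime to $p$, and it is a $p$-pair of dimension $n$ with holonomy $P$. By the transfer, it suffices to prove the bounds for $p$-pairs.

We fix one of the conditions (a), (b), (c), and consider all $p$-pairs $(\Gamma,\Delta)$ whose holonomy $G$ satisfies it. By Remark \ref{rem-basic} (2), this class is closed under taking subgroups. We argue by induction on the dimension $n$ and, for fixed $n$, on $|G|$.

The case $n=0$ is clear. For $n>0$, Lemma \ref{lem-exist} provides an irreducible flat quotient $\Gamma\to\Aff(V)$. Its point group $Q$ is a quotient of $G$ and hence satisfies the chosen condition. By Proposition \ref{prop-list}, one of the following cases occurs.
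\begin{enumerate}
\item \emph{$Q$ is reducing.} The subgroups in Corollary \ref{cor-reduce} have dimension $n$ and holonomy of order $|G|/p$. By induction, $2b(\Gamma)\leq2^n+2^n$.
\item \emph{$|Q|\leq2$.} Then $\dim V=1$, and Corollary \ref{cor-line} gives $b(\Gamma)\leq2^{n-1}+2^{n-1}$.
\item \emph{$p$ is odd and $Q\simeq\ZZ_p$.} Corollary \ref{cor-odd} gives $b(\Gamma)\leq2^{p-1}\cdot2^{n-(p-1)}$.
\item \emph{$Q$ is exceptional.} Proposition \ref{prop-exc} applies by induction and gives $b(\Gamma)<2^n$.
\end{enumerate}
This proves $b(\Gamma)\leq2^n$.

Under condition (c), only the first two cases occur, and in both of them the inequalities hold degree by degree. The same induction then gives $2b_i(\Gamma)\leq2\binom ni$ in the first case and $b_i(\Gamma)\leq\binom{n-1}i+\binom{n-1}{i-1}=\binom ni$ in the second.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-intro}]
Betti numbers in characteristic zero are at most those in characteristic $p$. It is thus enough to check that each Sylow subgroup satisfies (a) or (b).

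In case (1), this is the assumption. In case (2), the Sylow subgroups of $\GL(2,\FF_q)$ for the prime dividing $q$ are Abelian. Every other Sylow subgroup lies in the normalizer of a split or non-split torus, and this normalizer has an Abelian subgroup of index two. In case (3), we use that groups of order dividing $p^2$ are Abelian and that groups of order dividing $16$ have an Abelian subgroup of index at most two.
\end{proof}

\section{Proof of the Second Main Theorem}

In this last section, we combine the degreewise bound of Theorem \ref{main1} with two classical facts about finite rational matrix groups.

\begin{rem}\label{rem-mink}
Let $P\leq\GL(n,\QQ)$ be a finite $p$-group. The following can be found in \cite[Lecture I]{Serre07}.
\begin{enumerate}
\item By Minkowski's bound, $\log_p|P|\leq\sum_{j\geq0}\lfloor n/(p^j(p-1))\rfloor$. For odd $p$, this is at most $n$.
\item For $p=2$, the group $P$ is conjugate to a group of signed permutation matrices. Its diagonal matrices form an elementary Abelian normal subgroup. The index of this subgroup is a power of two dividing $n!$, so it is at most $2^n$.
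\end{enumerate}
\end{rem}

\begin{proof}[Proof of Theorem \ref{main2}]
As before, we may take $\FF=\FF_p$. By \cite{Gromov-flat} and \cite{Ruh}, $M$ is an infranilmanifold. After passing to a covering of degree prime to $p$, we may assume that $\Gamma:=\pi_1(M)$ and its nilpotent lattice $\Delta$ form a $p$-pair, with holonomy $P$. Nilmanifolds are orientable, so $M$ is now $\FF_p$-orientable.

The group $P$ acts faithfully on the Lie algebra of the nilpotent Lie group containing $\Delta$. An automorphism of a nilpotent Lie algebra that is trivial on the Abelianization is unipotent. Hence $P$ acts faithfully on $H_1(\Delta;\QQ)$ and embeds into $\GL(n,\QQ)$.

By Remark \ref{rem-mink}, there is a chain
\[
\Delta\leq\Gamma_0\trianglelefteq\Gamma_1\trianglelefteq\dots\trianglelefteq\Gamma_k=\Gamma,\qquad k\leq n,\qquad \Gamma_{j}/\Gamma_{j-1}\simeq\ZZ_p,
\]
where $\Gamma_0=\Delta$ for odd $p$, and $\Gamma_0/\Delta$ is elementary Abelian for $p=2$. In both cases, $b_i(\Gamma_0)\leq\binom ni$. For $p=2$, this is Theorem \ref{main1} (c). For odd $p$, it follows by induction from Corollary \ref{cor-line}, since the holonomy is trivial.

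For a finite-dimensional $\FF_p[\ZZ_p]$-module $N$, every $H^a(\ZZ_p;N)$ is a subquotient of $N$. The Lyndon--Hochschild--Serre spectral sequence therefore gives $b_i(\Gamma_j)\leq\sum_{a\leq i}b_a(\Gamma_{j-1})$. It follows that
\[
\sum_ib_i(\Gamma)\,t^i\leq\frac{(1+t)^n}{(1-t)^k}\leq\left(\frac{1+t}{1-t}\right)^n\qquad\text{for }0<t<1.
\]
We set $t=1/4$ and use Poincar\'e duality:
\[
b(\Gamma)\leq2\sum_{i\leq n/2}b_i(\Gamma)\leq2\cdot2^n\sum_ib_i(\Gamma)\,4^{-i}\leq2\cdot2^n\cdot(5/3)^n=2\cdot(10/3)^n.\qedhere
\]
\end{proof}

\end{document}
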